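\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\F{\mathbb{F}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\mand{\qquad \mbox{and} \qquad}
\def\ep{{\mathbf{\,e}}_p}

\begin{document}

\title[Exponential sums over subgroups]{A short proof of an estimate for
exponential sums over multiplicative subgroups in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subgroup $\cH\subseteq\F_p^*$ with $H>p^{1/4}$ elements, we give a short
and self-contained proof of the bound
$$
\max_{(a,p)=1}\left|\sum_{x\in \cH} \exp(2\pi i ax/p)\right| \le H^{1-1/54+o(1)}.
$$
Di Benedetto, Garaev, Garcia, Gonzalez-Sanchez, Shparlinski and Trujillo (2020)
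had $31/2880$ in place of $1/54$, and their main theorem follows in its whole
range. No trilinear, energy or incidence estimate is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $\F_p$ is the field with $p$ elements, and $\cH$ is
a subgroup of $\F_p^*$ with $H$ elements. With $\ep(z)=\exp(2\pi i z/p)$, we
study the sums
$$
S_a(\cH)=\sum_{x\in\cH}\ep(ax).
$$

The classical bound $|S_a(\cH)|\le p^{1/2}$, $a\in\F_p^*$, says nothing when
$H\le p^{1/2}$. Smaller subgroups were treated by Shparlinski~\cite{Shp}, by
Heath-Brown and Konyagin~\cite{HBK}, and by Konyagin~\cite{Kon}, who reached
$H>p^{1/4+\varepsilon}$. Bourgain, Glibichuk and Konyagin~\cite{BGK} then
obtained a power saving for $H>p^{\varepsilon}$, and Bourgain and
Garaev~\cite{BG} gave an explicit saving at $H\sim p^{1/4}$. This was greatly
improved by Di Benedetto, Garaev, Garcia, Gonzalez-Sanchez, Shparlinski and
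Trujillo~\cite[Theorem~3.1]{DB}, whose main result is
\begin{equation}
\label{eq:DB}
\max_{(a,p)=1}|S_a(\cH)|\le H^{2689/2880}p^{1/72+o(1)},
\qquad p^{1/4}<H<p^{1/2}.
\end{equation}

Write $T_s(\cH)$ for the number of solutions of
$$
h_1+\cdots+h_s=h_{s+1}+\cdots+h_{2s},\qquad h_1,\ldots,h_{2s}\in\cH.
$$
The proof of~\eqref{eq:DB} in~\cite{DB} uses three successive pigeonhole
selections to combine three outside results. One is the trilinear bound of
Petridis and Shparlinski~\cite{PS}, which rests on the point-plane theorem of
Rudnev~\cite{Rud}. The other two are the bounds for $T_2(\cH)$ and $T_3(\cH)$
of Murphy, Rudnev, Shkredov and Shteinikov~\cite{MRSS}, which rest on
Stepanov's method and, for $T_2(\cH)$, on the eigenvalue method.

Here we prove a bound stronger than~\eqref{eq:DB} from first principles. The
main point is that, up to logarithms, \emph{tripling the order of a moment of
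$S_a(\cH)/H$ over $a\in\F_p^*$ divides it by $H$}. The moments of orders
$2$, $6$, $18$, $54$ are thus at most about $p/H$, $p/H^2$, $p/H^3$, $p/H^4$,
and the last of these bounds gives the result.

The argument owes the following to earlier work. Lemma~\ref{lem:rich} is a
case of the Szemer\'edi--Trotter theorem over $\F_p$, found independently by
Lewko~\cite{Lew} and by Miao and Xie~\cite{MX}. Its one-page proof is included
for completeness and is not new: it follows the argument of~\cite{MX} as
explained by Yu~\cite{Yu}. The passage from three-term sums to collinear
triples in Lemma~\ref{lem:average} is the device used in~\cite{MRSS} to bound
$T_3(\cH)$, and such triples are counted as in Elekes and Ruzsa~\cite{ER}. The
principle that large values of $S_a(\cH)$ propagate to sums and differences of
frequencies is familiar from~\cite{Kon,BGK}. The closest precedent for the
iteration is due to Shkredov~\cite{Shk19}, who deduced from~\cite{Rud} a
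recursion for $T_s(\cH)$ that gains $H^{1/2}$ each time $s$ is doubled. The new
step is to apply the device of~\cite{MRSS} to the set of frequencies $a$ at
which $S_a(\cH)$ is large. In that form it can be iterated.

\section{Notation}

We write $A\ll B$, or $A=O(B)$, when $|A|\le cB$ for an absolute constant $c$,
and $A\lesssim B$ when $|A|\le Bp^{o(1)}$ as $p\to\infty$. By a \emph{line} we
always mean a non-vertical line $y=\alpha x+\beta$ in $\F_p^2$. The letters
$U,X,Y,Z$ denote indeterminates, and equations involving them are identities
of polynomials.

\section{Our results}

\begin{theorem}
\label{thm:main}
For every subgroup $\cH\subseteq\F_p^*$ with $H<p^{1/2}$ elements,
$$
\max_{(a,p)=1}|S_a(\cH)|\ll H\left(\frac{p\log^5p}{H^5}\right)^{1/54}.
$$
\end{theorem}

This contains~\eqref{eq:DB}. Indeed, if $H>p^{1/4}$, then $p/H^5<1$, so
$$
H\left(p/H^5\right)^{1/54}\le H\left(p/H^5\right)^{1/72}
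=H^{2680/2880}p^{1/72}.
$$
Since in fact $p/H^5<1/H$, we also get
\begin{equation}
\label{eq:quarter}
\max_{(a,p)=1}|S_a(\cH)|\lesssim H^{1-1/54},\qquad H>p^{1/4}.
\end{equation}
(The easier case $H\ge p^{1/2}$ of~\eqref{eq:quarter} is covered at the end of
Section~\ref{sec:main}.) For comparison,
$$
1/54=1.851\ldots\times10^{-2}\mand 31/2880=1.076\ldots\times10^{-2}.
$$

The same proof applies to smaller subgroups with no extra work.

\begin{theorem}
\label{thm:general}
Fix an integer $\nu\ge1$. For every subgroup $\cH\subseteq\F_p^*$ with
$H<p^{1/2}$ elements,
$$
\max_{(a,p)=1}|S_a(\cH)|\lesssim
H\left(\frac{p}{H^{\nu+2}}\right)^{1/(2\cdot3^\nu)}.
$$
\end{theorem}

The case $\nu=1$ is a bound of Shkredov~\cite{Shk14}. Taking
$\nu\ge1/\varepsilon$ recovers the power saving of~\cite{BGK} for
$H>p^\varepsilon$.

\section{Tools}

We first prove the bound for rich lines from~\cite{Lew,MX}, in the range that
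we need.

\begin{lemma}
\label{lem:rich}
Let $\cP\subseteq\F_p^2$ consist of $m$ points, and let $k$ be an integer with
$\max\{2,5m/p\}\le k\le m^{1/2}$. Then $O(m^2/k^3)$ lines contain $k$ or more
points of $\cP$.
\end{lemma}

\begin{proof}
Call these lines rich. Put $n=\lceil4m/k^2\rceil$ and $d=kn$, so that
$n\le5m/k^2$ and $d\le5m/k\le p$. We look for a nonzero $F\in\F_p[X,Y,Z]$, of
total degree less than $d$ in $X,Y$ and of degree less than $n$ in $Z$, with
$$
U^n\mid F(x+U,y+ZU,Z)\qquad\text{for all }(x,y)\in\cP.
$$
For $i<n$, the coefficient of $U^i$ here has degree less than $2n$ in $Z$. So
there are at most $2mn^2$ homogeneous linear conditions on the
$nd(d+1)/2>k^2n^3/2\ge2mn^2$ coefficients of $F$, and $F$ exists.

If $y=\alpha x+\beta$ is rich, then $F(X,\alpha X+\beta,\alpha)$ has degree
less than $kn$ and vanishes to order at least $n$ at $k$ points, so it is zero.
Hence some irreducible factor $G$ of $F$ satisfies
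\begin{equation}
\label{eq:G}
G(X,\alpha X+\beta,\alpha)=0.
\end{equation}
Fix $G$, of degree $d_G$ in $X,Y$ and $n_G$ in $Z$, and let us count the rich
lines satisfying~\eqref{eq:G}. Put $G'=\partial_XG+Z\partial_YG$.
Differentiating~\eqref{eq:G} shows that it also holds with $G'$ in place of $G$.

Suppose that $G'\ne0$. Its degree in $X,Y$ is less than $d_G$, so $G$ and $G'$
are coprime. Their resultant $R(X,Y)$ with respect to $Z$ is therefore a
nonzero element of the ideal $(G,G')$. It is a determinant of order at most
$2n_G+1\le 2n$ with entries of degree at most $d_G$, so $\deg R\le2nd_G$. (If
$G$ or $G'$ does not involve $Z$, take that polynomial as $R$ instead.) Each of
our lines has $R(X,\alpha X+\beta)=0$, and so gives a factor
$Y-\alpha X-\beta$ of $R$. Thus there are at most $2nd_G$ of them.

Suppose that $G'=0$. For $(x,y)\in\cP$, the polynomial $G(x+U,y+ZU,Z)$ has zero
derivative in $U$ and degree less than $p$ in $U$, so it equals $G(x,y,Z)$. If
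it is zero, then $Y-y-Z(X-x)$ divides $G$. As $G$ is irreducible, this happens
for at most one point $(x,y)$. Every other point of $\cP$ lies on at most $n_G$
of our lines, because their slopes are roots of $G(x,y,Z)$. Thus there are at
most $mn_G/(k-1)$ of these lines.

Over the distinct irreducible factors of $F$ we have $\sum d_G<d$ and
$\sum n_G<n$. So the number of rich lines is at most
$2nd+mn/(k-1)\ll m^2/k^3$.
\end{proof}

The next lemma says that $xu-x-y$ is spread over about $H|\cQ|$ values, as long
as there is room for this in $\F_p$.

\begin{lemma}
\label{lem:average}
Let $\cQ\subseteq\F_p^*$ be a nonempty union of cosets of $\cH$, and put
$Q=|\cQ|$. For every function $g:\F_p\to[0,1]$,
$$
\biggl(\frac{1}{HQ^2}\sum_{x,y\in\cQ}\sum_{u\in\cH}g(xu-x-y)\biggr)^2
\ll\frac1{H^2}+\left(\frac{\log p}{HQ}+\frac1p\right)\sum_{z\in\F_p^*}g(z)^2.
$$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum over $x,y,u$. Replacing $y$ by $yu$ turns the argument
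of $g$ into
$$
xu-x-yu=(x-y)(u-1)-y.
$$
Let $J_y(\lambda)$ count the pairs $(x,u)\in\cQ\times\cH$ with
$(x-y)(u-1)=\lambda$. Then $J_y(0)+J_y(y)\le Q+2H\le3Q$, and the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
\begin{split}
\Sigma&\le3Q^2+\sum_{y\in\cQ}\,\sum_{\lambda\ne0,y}J_y(\lambda)g(\lambda-y)\\
&\le3Q^2+\biggl(WQ\sum_{z\in\F_p^*}g(z)^2\biggr)^{1/2},
\end{split}
\end{equation}
where $W$ is the number of solutions of
$$
(x_1-y)(u_1-1)=(x_2-y)(u_2-1)\ne0,\quad x_1,x_2,y\in\cQ,\ u_1,u_2\in\cH.
$$

Put $\cP=\cH\times\cQ$ and $m=HQ$. For every solution and every $h\in\cH$, the
points
$$
(h,y),\qquad(hu_2,x_1),\qquad(hu_1,x_2)
$$
of $\cP$ lie on a line, and the first two are distinct. This ordered triple
determines both $h$ and the solution. Hence $HW\le\sum_\ell k_\ell^3$, where
$k_\ell=|\ell\cap\cP|$ and $\ell$ runs over the lines with $k_\ell\ge2$. Note
that $k_\ell\le H\le m^{1/2}$.

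Let $K=2+\lceil5m/p\rceil$. Two points lie on at most one line, so
$\sum_\ell k_\ell^2\le2m^2$, and the lines with $k_\ell<K$ contribute at most
$2Km^2$. By Lemma~\ref{lem:rich}, each of the $O(\log p)$ nonempty ranges
$2^iK\le k_\ell<2^{i+1}K$, $i\ge0$, contributes $O(m^2)$. Therefore
$$
\frac{WQ}{(HQ^2)^2}=\frac{HW}{m^3}\ll\frac{\log p}{m}+\frac1p.
$$
It remains to divide~\eqref{eq:CS} by $HQ^2$ and to square.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Put $f(a)=S_a(\cH)/H$. The function $|f|$ is even, at most $1$, and constant on
the cosets of $\cH$ in $\F_p^*$. Number these cosets so that its values on them
are $\Delta_1\ge\Delta_2\ge\cdots$, and let
$$
M_r=\sum_{a\in\F_p^*}|f(a)|^r=H\sum_j\Delta_j^r.
$$
Our task is to bound $\Delta_1$.

We begin with $M_6$. Let $\rho(z)\le H^2$ be the number of representations
$z=h_1-h_2-h_3$ with $h_1,h_2,h_3\in\cH$, so that $\sum_z\rho(z)^2=T_3(\cH)$.
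Put $t=T_3(\cH)/H^4$, and apply Lemma~\ref{lem:average} with $\cQ=\cH$ and
$g=\rho/H^2$. Since $(xu,x,y)$ runs over $\cH^3$, the left-hand side is
$(t/H)^2$, while $\sum_zg(z)^2=t$. As $H^2<p$, we get $t^2\ll1+t\log p$, and
thus $t\ll\log p$. By orthogonality,
\begin{equation}
\label{eq:M6}
M_6\le\frac{pT_3(\cH)}{H^6}\ll\frac{p\log p}{H^2}.
\end{equation}

We now pass from $M_r$ to $M_{3r}$. Writing the three summation variables as
$uh$, $h$, $vh$, we have
$$
f(x)f(-x)f(-y)=\frac1{H^2}\sum_{u,v\in\cH}f(xu-x-yv).
$$
Let $\cQ$ be the union of the first $j$ cosets, so that $Q=jH$, and let
$r\ge2$. For $x,y\in\cQ$, this identity and the H\"older inequality give
$$
\Delta_j^{3r/2}\le\frac1{H^2}\sum_{u,v\in\cH}|f(xu-x-yv)|^{r/2}.
$$
Average over $x,y\in\cQ$. The variable $v$ then disappears, since $v\cQ=\cQ$,
and Lemma~\ref{lem:average} with $g=|f|^{r/2}$ yields
\begin{equation}
\label{eq:key}
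\Delta_j^{3r}\ll\frac1{H^2}+\left(\frac{\log p}{jH^2}+\frac1p\right)M_r.
\end{equation}
If $r\ge6$, then $M_r\le M_6$, so by~\eqref{eq:M6} this simplifies to
$$
\Delta_j^{3r}\ll\frac{\log p}{H^2}\left(\frac{M_r}{j}+1\right).
$$
In particular, for $j>M_r$ we have
$\Delta_j^{2r}\ll(H^{-2}\log p)^{2/3}\ll H^{-1}\log p$. Summing over $j$, we
obtain for every $r\ge6$ that
\begin{equation}
\label{eq:triple}
M_{3r}\ll\frac{\log p}{H}\sum_{j\le M_r}\frac{M_r}{j}
+\log p\sum_{j>M_r}\Delta_j^r\ll\frac{\log^2p}{H}\,M_r.
\end{equation}

Finally, \eqref{eq:M6} and two applications of~\eqref{eq:triple} give
$$
H\Delta_1^{54}\le M_{54}\ll\frac{\log^4p}{H^2}\,M_6\ll\frac{p\log^5p}{H^4},
$$
which proves the theorem. \qed

\medskip

The hypothesis $H<p^{1/2}$ was not used in~\eqref{eq:key}. When $H\ge p^{1/2}$,
we take $j=1$ and $r=2$ there and use Parseval's bound $M_2\le p/H$. This gives
$\Delta_1^6\ll H^{-1}\log p$, which settles the remaining case
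of~\eqref{eq:quarter}.

\section{Proof of Theorem~\ref{thm:general}}

Let $r=2\cdot3^\nu$. Starting from~\eqref{eq:M6}, we
apply~\eqref{eq:triple} a total of $\nu-1$ times and find that
$H\Delta_1^r\le M_r\lesssim p/H^{\nu+1}$. \qed

\end{document}
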